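\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\tM}{{}^\tau\!\cM}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sfi}{\mathsf{i}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\let\leq\leqslant
\let\geq\geqslant
\let\wh\widehat
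\let\wt\widetilde

\title{Irregular Hodge numbers of confluent hypergeometric equations\\ from the stability of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Sabbah and Yu for the irregular Hodge numbers of a confluent hypergeometric equation, based on the stability of its parabolic Higgs bundle.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Irregular Hodge theory, which goes back to Deligne \cite{Del07}, attaches Hodge numbers to certain differential equations with irregular singular points. These numbers are defined by means of twistor $\cD$-modules \cite{Sab18}. They are usually computed through a geometric realization of the equation, or through a Fourier transformation leading back to classical Hodge theory. The second method enabled C.\,Sabbah and J.-D.\,Yu \cite{SY19} to determine them for confluent hypergeometric equations. In this note we recover their formula by working directly with the twistor $\cD$-module.

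We fix integers $n>m\geq0$ and real numbers
\[
0\leq\alpha_1\leq\cdots\leq\alpha_n<1,\qquad 0\leq\beta_1\leq\cdots\leq\beta_m<1,
\]
and we put $\mu=n-m$. The only condition imposed on them is non-resonance.

\begin{assumption}\label{ass:nonres}
No $\alpha_i$ is equal to a $\beta_j$.
\end{assumption}

Let $\cH$ be the meromorphic flat bundle on $\PP^1$, with poles in $S=\{0,\infty\}$, defined by the operator
\[
\prod_{i=1}^n(t\partial_t-\alpha_i)-t\prod_{j=1}^m(t\partial_t-\beta_j).
\]
It is irreducible and rigid \cite[Cor.\,3.2.1 \& Th.\,3.7.3]{Kat90}, and its formal exponents are real. According to \cite[Th.\,0.7]{Sab18}, the pure twistor $\cD$-module $\cT$ attached to its minimal extension is therefore an irregular Hodge module. This equips $\cH$ with a decreasing filtration $F^\bullet_\irr\cH$ indexed by $\RR$, well defined up to a translation of the indices.

\begin{theorem}[Sabbah--Yu]
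For $k=1,\dots,n$, set
\[
\rho(k)=\mu\alpha_k-k+\#\{j\mid\beta_j<\alpha_k\}.
\]
After a suitable real translation of the indices, we have $\rk\gr^p_{F_\irr}\cH=\#\rho^{-1}(p)$ for all $p\in\RR$. In particular, the jumps of the filtration are the numbers $\rho(k)$.
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}[\rm(i)]
\item
The proof in \cite{SY19} starts from R.\,Fedorov's computation of the local Hodge data when $n=m$ (\cite{Fed18}, see also \cite{Mar21}), which rests on the Hodge theory of the middle convolution \cite{DS13}. These data are carried over to $\cH$ by a perturbation of the exponents, a theorem of Katz on Fourier transforms of Kummer pullbacks, and a filtered stationary phase formula. Y.\,Qin and D.\,Xu \cite{QX25} gave a second proof, for rational exponents, through twisted de Rham cohomology and Newton polytopes. The cases $m=0$ and $m=1$ were first obtained from GKZ systems in \cite{CDS21} and \cite{CDRS19}.

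\item
We use none of these results. Our inputs are the formal type of $\cH$ and the general properties of wild harmonic bundles that come with the construction of $\cT$ (Section~\ref{sec:Higgs}). We show that $\CC^*$ acts on the associated Higgs bundle, and that its weights at $t=0$ give the irregular Hodge numbers. Stability then forces an equivariant Euler characteristic, which depends on a real parameter $s$, to be a monomial. We find the weights by following this monomial as $s$ crosses the exponents.

\item
Several of the ideas have antecedents. The operator $z^2\partial_z+\mu zt\partial_t$ is part of the hypergeometric $\cR$-modules of \cite{CDS21}, and homogeneous harmonic bundles are studied by T.\,Mochizuki in \cite{Moc13}. Reading irregular Hodge numbers at the regular singular point is in the spirit of \cite{QSS24}. Lemma~\ref{lem:monomial} is a Higgs counterpart of the fact that all Kummer twists of a hypergeometric object have Euler characteristic $-1$, which N.\,Katz exploits in \cite{Kat88,Kat90}. For $n=m$, Fedorov \cite{Fed18} goes in the opposite direction, from the Hodge numbers to the stable Higgs bundle, and C.\,Wu \cite{Wu25} also studies hypergeometric local systems through parabolic bundles.
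\end{enumerate}
\end{remarks}

\section{The twistor structure and its Higgs bundle}\label{sec:Higgs}
This section collects the known facts that we need. We work in the analytic topology.

The formal type of $\cH$ is classical (see \cite[\S2.11 \& \S\S3.1--3.2]{Kat90}). The point $0$ is a regular singularity, where the exponents of $t\partial_t$ are the $\alpha_i$ modulo $\ZZ$. At $\infty$, the formalization of $\cH$ has a regular part of rank $m$, where the exponents of $t\partial_t$ are the $\beta_j$ modulo $\ZZ$, and a part of rank $\mu$ with exponential factors $\mu\zeta t^{1/\mu}$ ($\zeta^\mu=1$).

Let $\cM$ be the $\cR$-module underlying $\cT$, with arbitrary poles allowed along $S$. It is a locally free $\cO_{\PP^1\times\CC_z}(*S)$-module of rank $n$. There is a flat connection $\nabla$ on $\cM[1/z]$, for which $zt\partial_t$ and $z^2\partial_z$ preserve $\cM$, and $\cM_{|z=1}=\cH$. We set $E=\cM/z\cM$, and we denote by $\theta$ the $\cO$-linear endomorphism of $E$ induced by $zt\partial_t$.

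By construction \cite[Chap.\,12 \& Th.\,19.4.1]{Moc11}, $\cM$ is the family, denoted there by $\mathcal{QE}$, attached to a wild harmonic bundle on $\CC^*$. It has the following properties (see \cite[\S11.1]{Moc11} for (a) and (b), and \cite[Prop.\,13.6.1 \& 13.6.4]{Moc11} for (c)).
\begin{enumerate}[\rm(a)]
\item
Along $\{x\}\times\CC_z$, for $x\in S$, the module $\cM$ has a parabolic filtration $(P_x^a\cM)_{a\in\RR}$. This is an exhaustive decreasing filtration by locally free $\cO$-modules, left continuous and with discrete jumps, such that $P_0^{a+1}=tP_0^a$ and $P_\infty^{a+1}=t^{-1}P_\infty^a$. Each $\gr_x^a\cM=P_x^a\cM/P_x^{>a}\cM$ is a vector bundle on $\CC_z$.

\item
The operator $zt\partial_t$ preserves $P_0^\bullet\cM$, and $zt\partial_t-za$ is nilpotent on $\gr_0^a\cM$. At infinity, let us pull back by $t=v^\mu$, give the order $1/\mu$ to $1/v$, and complete formally. We then have a decomposition $\bigoplus_\zeta\wh\cM_\zeta$, where $\zeta=0$ or $\zeta^\mu=1$, which is compatible with the filtration. The operator $zt\partial_t-\zeta v$ preserves $P_\infty^\bullet\wh\cM_\zeta$, and $zt\partial_t-\zeta v+za$ is nilpotent on $\gr_\infty^a\wh\cM_\zeta$.

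\item
With the induced filtrations, $(E,\theta\,\mathrm{d}t/t)$ is a stable parabolic Higgs bundle of degree zero.
\end{enumerate}
For a general wild harmonic bundle, the parabolic weights move with $z$ by amounts proportional to the eigenvalues of the residues of the Higgs field. For $\cT$ these eigenvalues are, up to a constant factor, the imaginary parts of the formal exponents of $\cH$, so they vanish, and the general statement takes the form (a)--(b). In (c), the general statement is polystability, the stable summands coming from a decomposition of the harmonic bundle. There is a single summand since $\cH$ is irreducible.

Stability means that the nonzero proper $\theta$-invariant subbundles of $E$ have negative degree, or equivalently that the corresponding quotients have positive degree. It implies that a filtered endomorphism of $E$ commuting with $\theta$ is a scalar. We will compute degrees only in rank one: if $\sigma$ is a nonzero rational section of a parabolic line bundle $L$, then
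\[
\deg L=\sum_{x\in\PP^1}\ord_x\sigma,\qquad\text{where }\ord_x\sigma=\max\{a\mid\sigma\in P_x^aL\}\text{ for }x\in S.
\]

By Galois descent, $\wh\cM_0$ and $\bigoplus_{\zeta\neq0}\wh\cM_\zeta$ give a filtered decomposition $\wh E^\reg\oplus\wh E^\irr$ of the formal stalk of $E$ at $\infty$, with summands of ranks $m$ and $\mu$. It follows from (b) that $\theta$ preserves $P_0^\bullet E$ and $P_\infty^\bullet\wh E^\reg$, and that it induces isomorphisms
\begin{equation}\label{eq:irr}
\theta:P_\infty^a\wh E^\irr\xrightarrow{\ \sim\ }P_\infty^{a-1/\mu}\wh E^\irr.
\end{equation}
The ranks of the graded pieces can be computed at $z=1$, so that, for $a\in[0,1)$,
\begin{equation}\label{eq:dim}
\dim\gr_0^aE=\#\{i\mid\alpha_i=a\},\qquad\dim\gr_\infty^{-a}\wh E^\reg=\#\{j\mid\beta_j=a\}.
\end{equation}

Lastly, we recall the definition of $F^\bullet_\irr\cH$ over $\CC^*_t$ (see \cite[Chap.\,2]{Sab18} and \cite[\S\S1.3--1.4]{Moc21}). One extends $\cM$ meromorphically along $z=\infty$ so that $\nabla$ is regular there, and one pulls it back by $(t,\tau,z)\mapsto(t,z/\tau)$. The resulting module $\tM$ has poles along $\tau=0$. Its $V$-filtration $(V^\gamma)_{\gamma\in\RR}$ is the unique parabolic filtration along $\tau=0$, in the sense of (a), which is preserved by $zt\partial_t$ and $z\tau\partial_\tau$ and for which $z(\tau\partial_\tau-\gamma)$ is nilpotent on $\gr_V^\gamma$. The restriction of $\tM$ to $\tau=z$ is the analytification of $\cH[z,z^{-1}]$, and $F^\bullet_\irr\cH$ is defined by the equality, understood after analytification,
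\begin{equation}\label{eq:Firr}
(V^\gamma)_{|\tau=z}=\bigoplus_{p\in\ZZ}z^{-p}F_\irr^{\gamma+p}\cH.
\end{equation}

\section{Homogeneity of the twistor structure}
We let $\CC^*$ act on $\PP^1\times\CC_z$ by $\lambda\cdot(t,z)=(\lambda^\mu t,\lambda z)$. This action is generated by the vector field $\delta=z\partial_z+\mu t\partial_t$, and is chosen so that $\delta(v/z)=0$.

\begin{lemma}\label{lem:action}
There exist $\kappa,\kappa'\in\CC$ such that $\xi=\nabla_\delta-\kappa/z-\kappa'$ generates a lift of this action to $\cM$. The operator $\xi$ preserves the parabolic filtrations and the decomposition in {\rm(b)}.
\end{lemma}

\begin{proof}
Near $t=\infty$, and locally in $z$, we choose a formal frame adapted to the decomposition and to the filtration in (b). In this frame,
\[
\nabla_{t\partial_t}=t\partial_t+(v/z)Z+R,\qquad\nabla_\delta=\delta+X,
\]
where $Z$ is the scalar $\zeta$ on $\wh\cM_\zeta$, and $R$ is block diagonal and of order $\geq0$ for the filtration. We allow $1/z$ in the coefficients. Flatness gives
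\[
t\partial_tX+[(v/z)Z+R,X]=\delta R,
\]
and $\delta R$ is again block diagonal of order $\geq0$. The operator applied to $X$ on the left respects the blocks. On a block $(\zeta,\zeta')$ with $\zeta\neq\zeta'$ it is injective, because its leading term is the product by $(\zeta-\zeta')v/z$. On a diagonal block it acts on the graded piece of order $a$ as $-a$ plus a nilpotent operator, hence injectively if $a<0$. So $X$ is block diagonal of order $\geq0$. The same argument applies at $t=0$, with a single block and $a$ in place of $-a$. Since $\cM/P_x^a\cM$ has no $z$-torsion, $z\nabla_\delta$ preserves each $P_x^a\cM$.

Modulo $z$, the operator $z\nabla_\delta$ is $\cO$-linear and commutes with $zt\partial_t$. By stability, it acts on $E$ as a scalar $\kappa$. Thus $\nabla_\delta-\kappa/z$ preserves $\cM$ and its filtrations, and it lifts the flow of $\delta$ to an action of the additive group $\CC$. The element $2\pi\sfi$ acts by an $\cO$-linear automorphism of $\cM$ which commutes with $\nabla_{t\partial_t}$ and $\nabla_\delta$, hence is horizontal. As $\cH$ is irreducible, this automorphism is a constant $\exp(2\pi\sfi\kappa')$. The action generated by $\xi$ therefore factors through $\CC/2\pi\sfi\ZZ=\CC^*$.
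\end{proof}

We say that a section $e$ has \emph{weight} $w\in\ZZ$ if $\xi e=we$. The operators $t$, $z$ and $zt\partial_t$ raise the weights by $\mu$, $1$ and $1$ respectively. In particular, $\theta$ raises them by $1$.

\section{Reduction of the theorem to a computation of weights}
By \eqref{eq:dim} and Lemma~\ref{lem:action}, the space $\bigoplus_{a\in[0,1)}\gr_0^aE$ has a basis $\bar e_1,\dots,\bar e_n$ such that $\bar e_k$ belongs to $\gr_0^{\alpha_k}E$ and has some weight $w_k$.

\begin{lemma}\label{lem:weights}
Up to a common translation, the jumps of $F^\bullet_\irr\cH$, counted with the ranks of the graded pieces, are the numbers $r_k=\mu\alpha_k-w_k$ $(k=1,\dots,n)$.
\end{lemma}

\begin{proof}
We lift $\bar e_k$ to a section $e_k$ of $P_0^{\alpha_k}\cM$ on the Stein manifold $\CC_t\times\CC_z$. By averaging over the unit circle of $\CC^*$ against $\lambda^{-w_k}$, we can assume that $e_k$ has weight $w_k$. For each $a$, the sections $t^{\lceil a-\alpha_k\rceil}e_k$ form a frame of $P_0^a\cM$ near the origin, by Nakayama's lemma. They do so everywhere, since the action contracts $\CC_t\times\CC_z$ to the origin. The section $z(t\partial_t-\alpha_k)e_k$ of $P_0^{\alpha_k}\cM$ has weight $w_k+1$, so it is a finite sum with constant coefficients
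\[
z(t\partial_t-\alpha_k)e_k=\sum_{l,d,j}c_{kldj}\,t^dz^je_l,
\]
where $d,j\geq0$, $\alpha_l+d\geq\alpha_k$ and $\mu d+j+w_l=w_k+1$. For each term we thus have
\begin{equation}\label{eq:order}
1-j+r_l=r_k+\mu(\alpha_l+d-\alpha_k)\geq r_k.
\end{equation}
Equality holds exactly when $d=0$ and $\alpha_l=\alpha_k$. These terms make up the matrix of $z(t\partial_t-\alpha_k)$ on $\gr_0^{\alpha_k}\cM$, which is nilpotent by (b).

Over $\CC^*_t$, let us extend $\cM$ along $z=\infty$ by means of the frame $(e_k)$, and put $\wt e_k=e_k(t,z/\tau)$. The above expansion and the relation $\xi e_k=w_ke_k$ become
\begin{align*}
z(t\partial_t-\alpha_k)\wt e_k&=\sum_{l,d,j}c_{kldj}\,t^dz^j\tau^{1-j}\wt e_l,\\
z(\tau\partial_\tau-r_k+\kappa')\wt e_k&=\mu z(t\partial_t-\alpha_k)\wt e_k-\kappa\tau\wt e_k.
\end{align*}
We give the order $i+r_k$ to $\tau^i\wt e_k$, that is, we set $U^\gamma=\bigoplus_k\cO\,\tau^{\lceil\gamma-r_k\rceil}\wt e_k$. By \eqref{eq:order} and its equality case, $U^\gamma$ is preserved by $zt\partial_t$ and $z\tau\partial_\tau$, and $z(\tau\partial_\tau-\gamma+\kappa')$ is nilpotent on $\gr_U^\gamma$.

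Setting $z=1$, we see that the chosen extension has a logarithmic lattice, so it is the regular one and $U^\bullet$ is a filtration of $\tM$. The exponents of $\tM$ along $\tau=0$ being real, so is $\kappa'$, and $U^\gamma=V^{\gamma-\kappa'}$ by uniqueness. Formula \eqref{eq:Firr} now gives
\[
F_\irr^{\gamma-\kappa'}\cH_{|\CC^*}=\bigoplus_{k\mid r_k\geq\gamma}\cO_{\CC^*}\,e_k(t,1).\qedhere
\]
\end{proof}

\section{Stability and equivariant Euler characteristics}
For $s\in\RR$, we define two vector bundles $A_s\subset B_s$ on $\PP^1$, contained in $E$. Both are equal to $E$ on $\CC^*$ and to $P_0^sE$ near $0$, and their formal stalks at $\infty$ are
\[
\wh A_s=P_\infty^{-s}\wh E^\reg\oplus P_\infty^0\wh E^\irr,\qquad
\wh B_s=P_\infty^{-s}\wh E^\reg\oplus P_\infty^{-1/\mu}\wh E^\irr.
\]
They are preserved by $\xi$, hence $\CC^*$-equivariant, and $\theta$ maps $A_s$ to $B_s$. The quotient $B_s/A_s$ has length one. Indeed, by \eqref{eq:irr}, the $\mu$ quotients $P_\infty^{-(j+1)/\mu}\wh E^\irr/P_\infty^{-j/\mu}\wh E^\irr$ ($0\leq j<\mu$) have the same length, and these lengths add up to $\rk\wh E^\irr=\mu$.

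If $W$ is a finite-dimensional representation of $\CC^*$ with weight spaces $W_w$, we set $\ch W=\sum_w(\dim W_w)q^w$. If $A$ is an equivariant coherent sheaf on $\PP^1$, we set $\chi(A)=\ch H^0(A)-\ch H^1(A)$. This Laurent polynomial is additive in exact sequences.

\begin{lemma}\label{lem:monomial}
For each $s\in\RR$, there is an integer $w(s)$ such that $\chi(B_s)-q\chi(A_s)=q^{w(s)}$.
\end{lemma}

\begin{proof}
We first show that $H^0(\theta):H^0(A_s)\to H^0(B_s)$ is injective. A nonzero section $\sigma$ in its kernel has no component in $\wh E^\irr$, by \eqref{eq:irr}. Its order is therefore $\geq s$ at $0$, $\geq-s$ at $\infty$, and $\geq0$ elsewhere. So it spans a line subbundle of degree $\geq0$ killed by $\theta$. This subbundle is proper since $\theta\neq0$, which contradicts stability.

Dually, $H^1(\theta):H^1(A_s)\to H^1(B_s)$ is onto. Otherwise, Serre duality provides a nonzero morphism $\ell:B_s\to\Omega^1_{\PP^1}\simeq\cO(-S)$ with $\ell\circ\theta=0$. We extend it to $\ell:E\to\cO(*S)$. It vanishes on $\wh E^\irr=\theta\wh E^\irr$, so it sends $P_0^sE$ and $P_\infty^{-s}E$ to functions vanishing at $0$ and at $\infty$ respectively. The rational section $1$ of the quotient $\ell(E)$ of $E$ then has order $<s$ at $0$, $<-s$ at $\infty$, and $\leq0$ elsewhere. Hence $\deg\ell(E)<0$, which again contradicts stability.

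Since $\theta$ raises the weights by one, we obtain
\[
\chi(B_s)-q\chi(A_s)=\ch\coker H^0(\theta)+q\ch\ker H^1(\theta).
\]
The right-hand side has nonnegative integral coefficients. Their sum is the value of the left-hand side at $q=1$, which is the length of $B_s/A_s$, namely $1$.
\end{proof}

\section{End of the proof of the theorem}
The bundles $A_s$ and $B_s$, and hence $w(s)$, are locally constant in $s$ away from the $\alpha_i$ and $\beta_j$ modulo $\ZZ$. Let $a\in[0,1)$ and let $\varepsilon>0$ be small. As $s$ goes from $a-\varepsilon$ to $a+\varepsilon$, each of the two bundles loses $\gr_0^aE$ at $0$ and gains $\gr_\infty^{-a}\wh E^\reg$ at $\infty$. Lemma~\ref{lem:monomial} and the additivity of $\chi$ give
\begin{equation}\label{eq:wall}
\frac{q^{w(a-\varepsilon)}-q^{w(a+\varepsilon)}}{1-q}=\ch\gr_0^aE-\ch\gr_\infty^{-a}\wh E^\reg.
\end{equation}
At $q=1$ this reads, by \eqref{eq:dim},
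\[
w(a+\varepsilon)-w(a-\varepsilon)=\#\{i\mid\alpha_i=a\}-\#\{j\mid\beta_j=a\}.
\]
Adding up these jumps, and setting $c=w(-\varepsilon)$, we find
\[
w(a-\varepsilon)=c+\#\{i\mid\alpha_i<a\}-\#\{j\mid\beta_j<a\}.
\]

Assume now that $a$ occurs $\nu\geq1$ times among the $\alpha_i$. By Assumption~\ref{ass:nonres}, the last term of \eqref{eq:wall} vanishes, and therefore
\[
\ch\gr_0^aE=q^{w(a-\varepsilon)}(1+q+\cdots+q^{\nu-1}).
\]
The indices $k$ with $\alpha_k=a$ are the $\nu$ integers which follow $\#\{i\mid\alpha_i<a\}$. If we order the corresponding vectors $\bar e_k$ by increasing weight, we get
\[
w_k=c+k-1-\#\{j\mid\beta_j<\alpha_k\}.
\]
Thus $\mu\alpha_k-w_k=\rho(k)+1-c$ for all $k$, and the theorem follows from Lemma~\ref{lem:weights}.\qed

\end{document}
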